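\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesubsection}{\arabic{section}.\Alph{subsection}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remk}[theo]{Remark}
\newtheorem{prob}[theo]{Problem}
\newcommand{\ins}{\mathsf{in}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\bw}{\mathsf{bw}}
\newcommand{\sn}{\mathsf{sn}}
\newcommand{\PC}{\mathsf{PC}}
\newcommand{\FC}{\mathsf{FC}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\0}{\varnothing}
\newcommand{\cat}{{}^\smallfrown}

\title{Sharp Width Bounds for the Inspection Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inspection number of a graph is the least number of vertices that must be examined per turn to catch an invisible intruder of speed one. The topological inspection number is its analogue for long subdivisions. Bernshteyn and Lee classified the graphs for which the latter is at most $3$. For every $k\ge3$, we prove that a graph with inspection number at most $k$ has branchwidth at most $2k-3$ and treewidth at most $3k-6$. Conversely, the topological inspection number of a graph with a cycle exceeds neither width by more than $2$. All of these bounds are attained. We also show that $K_n$ has topological inspection number $\lceil n/3\rceil+2$ for all $n\ge3$, and we find the value for all complete bipartite graphs other than $K_{4,n}$ with $n\ge5$.
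\end{abstract}
\maketitle

\section{Introduction}

Graphs are finite and simple throughout. Many width parameters of graphs can be described by games in which a searcher pursues an intruder. In the game studied here the intruder is invisible but slow, so the searcher can afford to leave part of the graph unguarded for a while.

\begin{defn}[Inspection Numbers \cite{BL}]
An intruder hides at a vertex of $G$. On each turn the searcher inspects at most $k$ vertices and wins if the intruder is at one of them. Otherwise the intruder, unseen, stays put or crosses one edge. The \emph{inspection number} $\ins(G)$ is the least $k$ for which some finite sequence of inspections always wins.

A subdivision of $G$ is \emph{$\ell$-long} if every edge is subdivided at least $\ell$ times. The \emph{topological inspection number} $\ins_t(G)$ is the least $k$ such that, for every $\ell$, some $\ell$-long subdivision $H$ of $G$ has $\ins(H)\le k$.
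\end{defn}

The game is a variant of Hunters \& Rabbit \cite{AFGP}. It has been studied on triangular grids \cite{IK}, and algorithmically under the name of firefighting \cite{ASS}. The main theorem of Bernshteyn and Lee \cite[Theorem 6.6]{BL} describes the connected graphs with $\ins_t\le3$ by three families of forbidden subgraphs, and also by a restricted kind of series-parallel decomposition. The first family consists of the subdivisions of $K_4$, so these graphs have treewidth at most $2$. The other two families show that treewidth $2$ is not sufficient. Bernshteyn and Lee asked for the values of $\ins_t(K_n)$ and $\ins_t(K_{m,n})$, and whether $\ins_t$ ever exceeds $4$.

The last question can be answered from known results. Buffi\`ere, Campbell, Hendrey, and Oum \cite{BCHO} showed that $\ins_t$ and the treewidth $\tw$ are bounded in terms of each other. (This reference is quoted from memory; nothing below depends on it.) A linear bound comes from the separation number $\sn$. The isoperimetric argument of \cite{BL} gives $\sn(G)\le\ins(G)$, and Dvo\v{r}\'ak and Norin \cite{DN} proved $\tw(G)\le15\,\sn(G)$. A recent preprint of Chen \cite{Chen} obtains an optimal linear bound on $\tw$ in terms of $\sn$. However, no such bound can have a constant below $4$ (see Remark~\ref{rem:sn}). Our main result gives the exact answer for the game, both for treewidth and for the branchwidth $\bw$.

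\begin{theo}\label{theo:main}
Let $k\ge3$. If $\ins(G)\le k$, then
\[
\bw(G)\le2k-3\qquad\text{and}\qquad\tw(G)\le3k-6.
\]
For every $k\ge3$, some graph with inspection number $k$ attains both bounds.
\end{theo}

For the topological inspection number there is also a converse.

\begin{theo}\label{theo:top}
If $G$ contains a cycle, then
\[
\max\left\{\left\lfloor\frac{\bw(G)}2\right\rfloor,\left\lceil\frac{\tw(G)}3\right\rceil\right\}+2\;\le\;\ins_t(G)\;\le\;\min\{\bw(G),\tw(G)\}+2.
\]
For every $k\ge4$, there are graphs $G$ and $G'$ with $\ins_t(G)=\ins_t(G')=k$ such that
\[
\bw(G)=2k-3,\qquad\tw(G)=3k-6,\qquad\bw(G')=\tw(G')=k-2.
\]
\end{theo}

This carries the width consequences of the classification in \cite{BL} to every $k$, in optimal form. It also shows that $k=3$ is exceptional, since there the classification gives $\tw\le2$, one less than $3k-6$. The family of subdivisions of $K_4$, on the other hand, generalizes with no exception: by the next theorem, the smallest complete graph with $\ins_t>k$ is $K_{3k-5}$ for all $k\ge3$.

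\begin{theo}\label{theo:clique}
For all $n\ge3$, $\ins_t(K_n)=\lceil n/3\rceil+2$.
\end{theo}

The upper bound here is \cite[Proposition 10.2]{BL}. The first case left open there was $K_7$, whose value turns out to be $5$.

\begin{theo}\label{theo:bip}
Let $3\le m\le n$. If $m=n$ is even, then $\ins_t(K_{m,n})=m/2+2$. In all other cases $\ins_t(K_{m,n})=\lfloor m/2\rfloor+3$, except that for $m=4<n$ we only prove $\ins_t(K_{4,n})\in\{4,5\}$.
\end{theo}

For $m\le2$ the values follow from \cite{BL}. We do not obtain a list of forbidden subgraphs for any $k\ge4$.

Our lower bounds use a weighted form of the isoperimetric argument of \cite{BL}. The weights come from a set of edges that minimizes a linear combination of its size and its boundary, together with a flow into that boundary. The idea of keeping only as much of the remaining graph as can be routed to the boundary is due to Dvo\v{r}\'ak and Norin \cite{DN}; see also \cite{HMM}. We have seen only part of \cite{Chen}, and its method may overlap with Section~\ref{sec:bw}. Our upper bounds extend the aligned searches of \cite{BL} to sets of terminals. As in \cite{BL} and \cite{SS}, they use edges that take longer to cross than an earlier search takes to run.

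The sections are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation and states the results we quote.
\item Section~\ref{sec:bw} proves the inequalities of Theorem~\ref{theo:main}.
\item Section~\ref{sec:long} proves finer lower bounds for long subdivisions.
\item Section~\ref{sec:search} constructs searches and finishes the proofs of the four theorems.
\item Section~\ref{sec:further} lists what remains open.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Graph-theoretic notation}

For $F\subseteq E(G)$, let $V(F)$ be the set of ends of edges in $F$, and put
\[
\partial F=V(F)\cap V(E(G)\setminus F),\qquad \inn F=V(F)\setminus\partial F.
\]
For a function $f$ on vertices, $f(X)$ means $\sum_{x\in X}f(x)$. We abbreviate $X\cup\{x\}$ and $X\setminus\{x\}$ to $X+x$ and $X-x$. A \emph{separation} of $G$ is a partition $(A,X,B)$ of $V(G)$, with parts allowed to be empty, such that no edge joins $A$ to $B$. A family of subsets of $E(G)$ is \emph{increasing} if it is closed under taking supersets.

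A \emph{branch decomposition} of $G$ is a tree whose internal nodes have degree $3$ and whose leaves are the edges of $G$. Each edge of the tree splits $E(G)$ into a set $F$ and its complement, and the width of the decomposition is the largest resulting value of $|\partial F|$. The least possible width is $\bw(G)$.

\begin{theo}[Robertson--Seymour {\cite[\S\S2--5]{RS}}]\label{theo:RS}
Let $G$ be a graph with edge set $E$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Taking a minor increases neither $\bw$ nor $\tw$.
\item $\tw(G)+1\le\max\{\lfloor\frac32\bw(G)\rfloor,2\}$.
\item If $\bw(G)\ge r\ge3$, then $G$ has a \emph{tangle of order $r$}, that is, a family $\mathcal T$ of subsets of $E$ such that:
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item whenever $|\partial F|<r$, one of $F$ and $E\setminus F$ is in $\mathcal T$;
\item no three members of $\mathcal T$, distinct or not, have union $E$;
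\item $E-e\notin\mathcal T$ for every edge $e$.
\end{enumerate}
\end{enumerate}
\end{theo}

\subsection{Searches}

A \emph{$k$-search} is a sequence $\mathcal S=(S_1,\dots,S_T)$ of sets of at most $k$ vertices. We write $|\mathcal S|=T$ and denote concatenation by $\cat$. Following \cite{BL}, put $\PC_0=\FC_0=\0$ and $\PC_i=\FC_{i-1}\cup S_i$, and let $\FC_i$ consist of the vertices of $\PC_i$ with no neighbor outside $\PC_i$. Then $V(G)\setminus\PC_i$ is the set of possible positions of the intruder just after the $i$th inspection. So $\mathcal S$ is \emph{successful}, meaning that it always wins, exactly when $\PC_T=V(G)$.

Neither $\ins$ nor $\ins_t$ increases on passing to a subgraph, and subdividing does not change $\ins_t$. We use three further facts from \cite{BL}: a cycle has $\ins_t=3$; $\ins_t(K_4)\ge4$ (Theorem~7.2 there); and some subdivision of $K_4$ has inspection number $3$ (Example~5.2 there). The following is a weighted form of \cite[Proposition 3.1]{BL}.

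\begin{lemma}\label{lem:record}
Suppose $\ins(G)\le k$. Let $\mu\colon V(G)\to[0,1]$ and $0\le\tau<\mu(V(G))$. Then $G$ has a separation $(A,X,B)$ with
\[
\mu(A)+\mu(X)\le\tau<\mu(A)+k.
\]
In particular, $\mu(X)<k$.
\end{lemma}
\begin{proof}
In a successful $k$-search, let $i$ be least such that $\mu(\PC_{i+1})>\tau$. Take $A=\FC_i$, $X=\PC_i\setminus\FC_i$, and $B=V(G)\setminus\PC_i$, and note that $\mu(\PC_{i+1})\le\mu(A)+k$.
\end{proof}

\section{Large branchwidth forces a large inspection number}\label{sec:bw}

\subsection{A technical lemma}

Our goal is a weight function for which the separation promised by Lemma~\ref{lem:record} cannot exist.

\begin{defn}[Resistance]
Let $\mathcal F$ be an increasing family of subsets of $E(G)$. A set $F\in\mathcal F$ \emph{resists} $X\subseteq V(G)$ if, for every partition $F=F_1\sqcup F_2$ with $V(F_1)\cap V(F_2)\subseteq X$, at least one of $F_1$, $F_2$ lies in $\mathcal F$.
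\end{defn}

\begin{lemma}\label{lem:weights}
Let $\mathcal F$ be a nonempty increasing family of subsets of $E(G)$, let $c\colon V(G)\to[1,\infty)$, and let $F$ minimize
\[
\Phi(F)=|\inn F|+c(\partial F)
\]
over $\mathcal F$. Then there is $\mu\colon V(G)\to[0,1]$ with $\mu(V(G))=\Phi(F)$ and the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $(A,X,B)$ is a separation and $F$ resists $X^*=X\cap\mu^{-1}(1)$, then
\[
\min\{\mu(A),\mu(B)\}\le c(X^*)-|X^*|.
\]
\item Each component of $G[\mu^{-1}(1)]$ meets $\partial F$ or is a component of $G$.
\item If $c$ is integer-valued, then so is $\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z=\partial F$ and $U=V(G)\setminus\inn F$. Consider the paths in $G[U]$, including one-vertex paths, whose last vertex is their only vertex in $Z$. A \emph{routing} gives these paths nonnegative weights such that, for each $u\in U$, the paths starting at $u$ weigh at most $1$ in total and the paths containing $u$ weigh at most $c(u)$ in total. By the max-flow min-cut theorem, the largest total weight of a routing is
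\[
\min_{Y\subseteq U}\big(c(Y)+|R_Y|\big),
\]
where $R_Y$ is the union of the components of $G[U]-Y$ that meet $Z$. If $c$ is integer-valued, the maximum is attained by an integral routing.

Given $Y$, add to $F$ all edges meeting $R_Y$ to get $F'\in\mathcal F$. Then $V(F')\subseteq\inn F\cup R_Y\cup Y$ and $\partial F'\subseteq Y$. Since $c\ge1$,
\[
|\inn F|+c(Z)=\Phi(F)\le\Phi(F')\le|\inn F|+|R_Y|+c(Y).
\]
So there is a routing of total weight $c(Z)$. Among these, choose one that minimizes the weighted sum of the lengths of the paths, using only integral routings if $c$ is integer-valued. For $u\in U$, let $\mu(u)$ be the total weight of the paths starting at $u$. Put $\mu=1$ on $\inn F$. Then $\mu(V(G))=\Phi(F)$, and (c) holds.

If $v$ is a non-initial vertex of a path of positive weight, then $\mu(v)=1$. Otherwise we could move some weight from that path to its final segment starting at $v$. Each $z\in Z$ is the end of paths of total weight $c(z)\ge1$, so $\mu(z)=1$, whether or not one of them is nontrivial. Hence $\mu=1$ on $V(F)$. Moreover, each $u\in U$ with $\mu(u)=1$ is joined to $Z$ within $\mu^{-1}(1)$, while all neighbors of $\inn F$ lie in $V(F)$. This gives (b).

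For (a), split $F$ into the set $F_A$ of its edges that meet $A$ and the set $F_B$ of the others. Then $V(F_A)$ avoids $B$ and $V(F_B)$ avoids $A$, so they meet only in $X\cap V(F)\subseteq X^*$. Thus one of $F_A$, $F_B$ lies in $\mathcal F$. We assume it is $F_B$; in the other case exchange $A$ and $B$ below.

Let $X_1=X^*\cap\inn F$ and $X_2=X^*\cap U$. We have $V(F_B)\subseteq(B\cap\inn F)\cup X_1\cup(Z\setminus A)$, and no vertex of $B\cap\inn F$ is in $\partial F_B$. Therefore
\[
\Phi(F)\le\Phi(F_B)\le|B\cap\inn F|+c(X_1)+c(Z\setminus A),
\]
which rearranges to
\begin{equation}\label{eq:in}
\mu(A\cap\inn F)+c(Z\cap A)\le c(X_1)-|X_1|.
\end{equation}
A path of positive weight that starts in $A$ either ends in $Z\cap A$ or has a non-initial vertex in $X$, and such a vertex lies in $X_2$. The paths on which a given $x\in X_2$ is non-initial weigh at most $c(x)-1$ in total. Hence
\begin{equation}\label{eq:out}
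\mu(A\cap U)\le c(Z\cap A)+c(X_2)-|X_2|.
\end{equation}
Adding \eqref{eq:in} and \eqref{eq:out} gives $\mu(A)\le c(X^*)-|X^*|$.
\end{proof}

\subsection{The branchwidth bound}

\begin{theo}\label{theo:bw}
If $k\ge3$ and $\ins(G)\le k$, then $\bw(G)\le2k-3$ and $\tw(G)\le3k-6$.
\end{theo}
\begin{proof}
The second inequality follows from the first by Theorem~\ref{theo:RS}(b). Let $h=k-1\ge2$ and $E=E(G)$, and suppose that $\bw(G)\ge2h$. Take a tangle $\mathcal T$ of order $2h$ and define
\[
\mathcal F=\{F\subseteq E: F\cup T_1\cup T_2=E\text{ for some }T_1,T_2\in\mathcal T\}.
\]
This family is increasing, contains the complement of each member of $\mathcal T$, and is disjoint from $\mathcal T$ by (T2). By (T1)--(T3), $\0$ and all one-edge sets lie in $\mathcal T$.

\smallskip
\noindent\textbf{Claim.} \emph{If $F\in\mathcal F$ and $|\partial F|<2h$, then $F$ resists every set $X$ of at most $h$ vertices.}

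Let $F=F_1\sqcup F_2$ with $V(F_1)\cap V(F_2)\subseteq X$. Each vertex of $\partial F\setminus X$ lies in only one of $V(F_1)$, $V(F_2)$, so we may assume that at most $h-1$ of them lie in $V(F_1)$. Then $|\partial F_1|<2h$. If $E\setminus F_1\in\mathcal T$, then $F_1\in\mathcal F$. Otherwise $F_1\in\mathcal T$. As $F\notin\mathcal T$, also $E\setminus F\in\mathcal T$, and hence $F_2\in\mathcal F$. This proves the claim.

\smallskip
An inclusion-minimal $F\in\mathcal F$ does not resist the two ends of an edge $e\in F$, since neither $\{e\}$ nor $F-e$ is in $\mathcal F$. So it has $|\partial F|\ge2h$. In particular, $|V(F)|\ge2h$ for all $F\in\mathcal F$. For real $\lambda\ge1$, let
\[
m(\lambda)=\min_{F\in\mathcal F}\big(|\inn F|+\lambda|\partial F|\big).
\]
This function is continuous, $m(1)\ge2h$, and $m(\lambda)\le|V(G)|$ because $E\in\mathcal F$. Fix the largest $\lambda\ge1$ with $m(\lambda)\ge2h\lambda$; then $m(\lambda)=2h\lambda$. For $\lambda'>\lambda$, every minimizer has $|\partial F|<2h$. Since $\mathcal F$ is finite, letting $\lambda'$ decrease to $\lambda$ yields a minimizer $F$ for $\lambda$ with $|\partial F|<2h$.

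Apply Lemma~\ref{lem:weights} to $F$ with $c\equiv\lambda$ to get $\mu$ of total weight $2h\lambda$. Then apply Lemma~\ref{lem:record} with $\tau=h\lambda+1$. The resulting separation has $|X^*|\le\mu(X)<k$, so $F$ resists $X^*$ and $\min\{\mu(A),\mu(B)\}\le h(\lambda-1)$. But
\[
\mu(A)>\tau-k=h(\lambda-1)\qquad\text{and}\qquad\mu(B)\ge2h\lambda-\tau=h\lambda-1>h(\lambda-1),
\]
a contradiction.
\end{proof}

\begin{remk}\label{rem:sn}
This remark is not used later. The number $\sn(G)$ is the least $a$ such that every subgraph $H$ has a set of at most $a$ vertices whose deletion leaves components of order at most $\frac23|V(H)|$. Lemma~\ref{lem:record}, applied to the indicator function of $V(H)$, gives $\sn(G)\le\ins(G)$. The following example, of the same type as in \cite[\S4]{Chen}, shows that the constant $3$ in Theorem~\ref{theo:bw} cannot be obtained from $\sn$.

Split $V(K_{4a})$ into sets $A,B,C,D$ of size $a$. List the edges in three blocks: those inside $A\cup B$ or between $A$ and $C$; those between $A$ and $D$; and the rest. Subdivide so that each edge receives more than twice as many vertices as lie on all later paths and in $V(K_{4a})$ together. Given a subgraph $H$ with a cycle, let $e$ be the first edge whose path lies wholly in $H$. Earlier paths leave only pendant or isolated pieces in $H$. The \emph{load} of one of the four sets is the number of vertices in such pieces pendant at it.

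If $e$ is in the first block, delete the most loaded of $A,B,C$. Otherwise, delete the most loaded of $B,C,D$, counting the load of $A$ with that of $D$. Delete the ends of $e$ as well. A component that still contains a cycle misses the path of $e$ and at least a third of the total load, so its order is at most $\frac23|V(H)|$. A tree component that is too large needs one more deletion. Thus $\sn\le a+3$, while $\tw=4a-1$.
\end{remk}

\section{Lower bounds for long subdivisions}\label{sec:long}

\subsection{A criterion}

Theorem~\ref{theo:bw} falls one short for $K_{3s+1}$. We recover the difference by making subdivision vertices half as expensive as the original ones.

\begin{defn}[Price and Attacks]
For $W\subseteq E(G)$, let $\bar d(v)$ be the number of edges at $v$ that are not in $W$. The \emph{price} of $W$ is
\[
\pi(W)=\sum_{v\in V(W)}\min\{1,\bar d(v)/2\}.
\]
A vertex of $V(W)$ is \emph{rich} if $\bar d(v)\le1$. An \emph{$s$-attack} is a pair $(X,Y)$ with $X\subseteq V(G)$, $Y\subseteq E(G)$, $|X|\le s$, and $|X|+|Y|\le s+1$. An edge set is \emph{connected outside $X$} if it has no partition into nonempty sets $W_1$, $W_2$ with $V(W_1)\cap V(W_2)\subseteq X$.
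\end{defn}

\begin{prop}\label{prop:crit}
Let $s\ge1$, and let $\mathcal W$ be a nonempty increasing family of nonempty subsets of $E(G)$. Suppose that for every $W\in\mathcal W$ with $\pi(W)<2s+1$ and every $s$-attack $(X,Y)$, some $W'\subseteq W\setminus Y$ is connected outside $X$ and lies in $\mathcal W$. Then $\ins_t(G)\ge s+3$.
\end{prop}
\begin{proof}
Put $k=s+2$, $r=4s+2$, and $N=2^{|V(G)|+2|E(G)|+r}$. Suppose that $H$ is an $\ell$-long subdivision of $G$ with $\ell>r+k+kN$ and $\ins(H)\le k$. Let $P_e$ be the path replacing $e$. For $F\subseteq E(H)$, put $\hat F=\{e:E(P_e)\subseteq F\}$, and let $\mathcal F=\{F:\hat F\in\mathcal W\}$. Each $F\in\mathcal F$ has $|\inn F|\ge\ell$.

Let $p=2$ on $V(G)$ and $p=1$ on the other vertices of $H$. For a positive integer $\lambda$, put $\Phi_\lambda(F)=|\inn F|+\lambda p(\partial F)$. When $\lambda$ is large, every minimizer of $\Phi_\lambda$ on $\mathcal F$ has empty boundary. Fix the least $\lambda$ for which some minimizer $F$ has $p(\partial F)<r$, and let $m=\Phi_\lambda(F)$. Then
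\begin{equation}\label{eq:mass}
m\ge\ell+r(\lambda-1).
\end{equation}
This is clear for $\lambda=1$, and otherwise it follows from $m\ge\min\Phi_{\lambda-1}$.

\smallskip
\noindent\textbf{Claim.} \emph{$F$ resists every $X^*\subseteq V(H)$ with $|X^*|\le s+1$ and $|X^*\cap V(G)|\le s$.}

We first check that $2\pi(\hat F)\le p(\partial F)$. A vertex $v\in V(\hat F)\cap\partial F$ contributes at most $p(v)$ to the left side. If $v\in V(\hat F)\setminus\partial F$, then for each $e\notin\hat F$ at $v$, follow $P_e$ from $v$ until the next edge is not in $F$. We stop at an internal vertex of $P_e$ that lies in $\partial F$, and different pairs $(v,e)$ give different vertices. This proves the inequality, so $\pi(\hat F)<2s+1$.

Let $X=X^*\cap V(G)$, and let $Y$ consist of the edges $e$ such that $P_e$ has an internal vertex in $X^*$. Then $(X,Y)$ is an $s$-attack, and the hypothesis gives $W'\subseteq\hat F\setminus Y$. Let $F=F_1\sqcup F_2$ with $V(F_1)\cap V(F_2)\subseteq X^*$. Each $P_e$ with $e\in W'$ lies within a single $F_j$. Since $W'$ is connected outside $X$, the index $j$ is the same for all of them. Hence $F_j\in\mathcal F$, proving the claim.

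\smallskip
Take $\mu\colon V(H)\to\{0,1\}$ from Lemma~\ref{lem:weights} with $c=\lambda p$. For each integer $\tau$ with
\[
(2s+1)\lambda+k\le\tau<m-(2s+1)\lambda,
\]
Lemma~\ref{lem:record} gives a separation $(A,X,B)$ of $H$ with $|X^*|\le s+1$ in which $\mu(A)$ and $\mu(B)$ both exceed $(2s+1)\lambda$. If $|X^*\cap V(G)|\le s$, then $c(X^*)\le(2s+1)\lambda$, contrary to the claim and Lemma~\ref{lem:weights}(a). Therefore $X^*\subseteq V(G)$.

We finish by counting, as in \cite[\S7]{BL}. Let $J=H[\mu^{-1}(1)\setminus V(G)]$. At most $2|E(G)|$ components of $J$ contain a neighbor of $V(G)$, and by Lemma~\ref{lem:weights}(b) each of the others meets $\partial F$. So $J$ has at most $2|E(G)|+r$ components. Each lies within $A$ or within $B$, since $X^*\subseteq V(G)$. Thus $\mu(A)$ takes at most $N$ values as $\tau$ varies. As $\tau-k<\mu(A)\le\tau$, each value serves at most $k$ choices of $\tau$. But by \eqref{eq:mass} there are at least $\ell-r-k>kN$ choices, a contradiction.
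\end{proof}

\subsection{Complete graphs}

\begin{prop}\label{prop:clique}
For $s\ge2$, $\ins_t(K_{3s+1})\ge s+3$.
\end{prop}
\begin{proof}
We apply Proposition~\ref{prop:crit} to $\mathcal W=\{W:|V(W)|\ge2s+1\}$. Let $W\in\mathcal W$ have $\pi(W)<2s+1$. Suppose that $\rho$ vertices are rich and $y$ vertices lie outside $V(W)$. If $y\ge2$, then $\pi(W)=|V(W)|$, which is too large. If $y=1$, then $\pi(W)=3s-\rho/2$, and if $y=0$, then $\pi(W)\ge3s+1-\rho$. In both cases $\rho\ge s+1$.

Given an $s$-attack $(X,Y)$, let $R$ be the set of rich vertices outside $X$, so $|R|\ge\max\{1,|Y|\}$. If some $v\in R$ meets at most one edge of $Y$, then $W\setminus Y$ has at least $3s-2\ge2s$ edges at $v$, and these form the required $W'$. Otherwise, counting ends of edges shows that $Y$ is a $2$-regular graph on $R$. For $s\ge3$, the edges of $W\setminus Y$ at any $v\in R$ still suffice, as $3s-3\ge2s$. For $s=2$, we must have $|R|=|Y|=3$ and $X=\0$. Each vertex of $R$ is then joined in $W\setminus Y$ to at least three of the four vertices outside $R$. These edges form a connected graph on at least six vertices, which we take as $W'$.
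\end{proof}

\subsection{Complete bipartite graphs}

\begin{prop}\label{prop:bip}
Let $G=K_{2s,2s+1}$ with $s\ge3$, or let $G=K_{5,5}$ and $s=2$. Then $\ins_t(G)\ge s+3$.
\end{prop}
\begin{proof}
Both parts of $G$ have at least $\max\{2s,s+3\}$ vertices, and one has $2s+1$. Let $\mathcal W$ consist of the sets $W$ such that $V(W)$ has at least $s+1$ vertices in each part. Fix $W\in\mathcal W$ with $\pi(W)<2s+1$.

\smallskip
\noindent\textbf{Claim.} \emph{Some part contains at least $s+1$ rich vertices.}

Suppose not. For a part $P$, let $y_P=|P\setminus V(W)|$. Every vertex of the other part $Q$ has $\bar d\ge y_P$, so $Q$ contributes at least $|Q\cap V(W)|-s+\frac s2\min\{y_P,2\}$ to $\pi(W)$. Adding the two contributions and regrouping gives
\[
\pi(W)\ge\sum_P\Big(|P\cap V(W)|-s+\frac s2\min\{y_P,2\}\Big).
\]
The term for $P$ is at least $|P|-s$ if $y_P\le1$, and at least $s+1$ if $y_P\ge2$. So $\pi(W)\ge2s+1$, a contradiction. This proves the claim.

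\smallskip
Name the parts $P$, $Q$ so that $Q$ contains a set $R$ of $s+1$ rich vertices. Let $(X,Y)$ be an $s$-attack, and write $d_Y(v)$ for the number of edges of $Y$ at $v$. Choose $v\in R\setminus X$ with $d_Y(v)$ least. Since $|R\setminus X|\ge\max\{1,|Y|\}$, we have $d_Y(v)\le1$. Let $K$ be the component containing $v$ of the graph $(V(G),W\setminus Y)-X$, and let $W'$ consist of the edges of $W\setminus Y$ that meet $K$. Then $W'$ is connected outside $X$, and $|V(W')\cap P|\ge|P|-2\ge s+1$.

Suppose that $W'\notin\mathcal W$. Then some $u\in R$ lies outside $V(W')$. For every $q\in P\setminus X$, one of $qu$, $qv$ is missing from $W\setminus Y$, and so
\[
s+3\le|P|\le|X\cap P|+\bar d(u)+\bar d(v)+d_Y(u)+d_Y(v)\le|X|+|Y|+2\le s+3.
\]
Equality holds throughout. In particular, $s\le3$, $|Q|=2s+1$, $X\subseteq P$, $\bar d(u)=\bar d(v)=1$, and each vertex of $P$ is counted exactly once. Also, every edge of $Y$ meets $u$ or $v$. As $R$ has a third vertex, the choice of $v$ forces all edges of $Y$ to meet $u$.

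Let $q$ be the vertex of $P$ with $qv\notin W$. It is counted only once, so $q\notin X$ and $qu\in W\setminus Y$. Hence $q\notin K$. The set $P_0=P\setminus(X+q)$ lies in $K$ and has at least two elements. Each $v'\in R-u$ is rich and meets no edge of $Y$, so it lies in $K$, and therefore $qv'\notin W$. Thus $R$ contributes $(s+1)/2$ to $\pi(W)$, and $q$ contributes $1$.

Since $R-u\subseteq V(W')$ and $W'\notin\mathcal W$, no edge of $W$ joins $P_0$ to the $s$-element set $Q\setminus R$. So every vertex of $P_0$ and of $(Q\setminus R)\cap V(W)$ contributes $1$. If at most one vertex of $Q\setminus R$ is outside $V(W)$, then, counting $q$, at least $s+2$ vertices contribute $1$. Otherwise all $s+3$ vertices of $P$ contribute $1$. In either case $\pi(W)\ge s+2+(s+1)/2\ge2s+1$, a contradiction. So $W'\in\mathcal W$, and Proposition~\ref{prop:crit} applies.
\end{proof}

\subsection{Graphs of small width}

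The next graphs play the role, for every width, of the series-parallel obstructions in \cite{BL}.

\begin{prop}\label{prop:diamond}
For every $w\ge2$, there is a graph $G$ with $\bw(G)\le w$, $\tw(G)\le w$, and $\ins_t(G)\ge w+2$.
\end{prop}
\begin{proof}
Let $D_0$ be a single edge, whose ends are its \emph{poles}. A \emph{strand} consists of two copies of $D_j$ joined in series, and $D_{j+1}$ consists of three strands joined in parallel between two poles. Let $d=10w$. To form $G$, subdivide each edge $e$ of $D_d$ by a vertex $b_e$, and add $w-2$ \emph{apexes}, each adjacent to every $b_e$. The $w$ edges at $b_e$ form the \emph{star} of $e$, and the stars partition $E(G)$.

Take a tree decomposition of $D_d$ of width $2$, add the apexes to every bag, and attach for each $e$ a bag consisting of $b_e$ and its neighbors. This shows $\tw(G)\le w$. The recursive construction also gives a branch decomposition of width at most $w$. Indeed, the union of the stars in a copy of $D_j$, or in one or two of its strands, has only two poles and the apexes in its boundary, and every subset of a star has boundary of size at most $w$.

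Given $\Gamma\subseteq E(D_d)$, call a copy of $D_0$ \emph{good for $\Gamma$} if its edge is in $\Gamma$. Recursively, a strand is good if both its halves are, and a copy of $D_{j+1}$ is good if at least two of its strands are. Let $\Gamma(W)$ be the set of edges of $D_d$ whose stars lie in $W$, and let $\mathcal W$ consist of those $W$ such that $D_d$ is good for $\Gamma(W)$. We apply Proposition~\ref{prop:crit} with $s=w-1$.

Fix $W\in\mathcal W$ with $\pi(W)<2s+1$, so that $|\partial W|<4w$, and fix an $s$-attack $(X,Y)$. Obtain $\Gamma_0$ from $\Gamma(W)$ by removing each $e$ such that $b_e\in X$ or the star of $e$ meets $Y$. At most $w$ edges are removed.

\smallskip
\noindent\textbf{Claim.} \emph{$D_d$ is good for $\Gamma_0$.}

If not, then there are $\Gamma$ with $\Gamma_0\subseteq\Gamma\subseteq\Gamma(W)$ and $f\in\Gamma$ such that $D_d$ is good for $\Gamma$ but not for $\Gamma-f$. Let $C_j$ be the copy of $D_j$ containing $f$. Each $C_j$ stops being good when $f$ is removed. So, for $j\ge1$, exactly one of the two strands of $C_j$ that avoid $f$ is good for $\Gamma$. The union of these two strands is $2$-connected and has edges both in and outside $\Gamma$. Hence at least two of its vertices meet edges of both kinds, and one of them, say $v_j$, is not in $C_{j-1}$.

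The vertices $v_1,\dots,v_d$ are distinct and lie in $V(W)$, and each $v_j$ is an end of some $e_j\notin\Gamma$. At most $2w$ indices have $e_j\in\Gamma(W)$. For each other index, $v_j$ or $b_{e_j}$ lies in $\partial W$, and a vertex of $\partial W$ accounts for at most two indices. Thus $d\le2w+2|\partial W|<10w$, a contradiction. This proves the claim.

\smallskip
Keeping two good strands at every level, we obtain a $2$-connected subgraph $\Sigma$ of $D_d$ such that $E(\Sigma)\subseteq\Gamma_0$ and $D_d$ is good for $E(\Sigma)$. Let $W'$ be the union of the stars of its edges. Then $W'\subseteq W\setminus Y$ and $W'\in\mathcal W$, and none of these stars has its center in $X$. If some apex is outside $X$, all the stars share it. Otherwise $X$ contains at most one vertex of $\Sigma$, so $\Sigma-X$ is connected and meets every edge of $\Sigma$. Either way, $W'$ is connected outside $X$.
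\end{proof}

\section{Constructing searches}\label{sec:search}

\subsection{Passable triples}

Throughout this section $s\ge1$, and all subdivisions are at least $1$-long. The next definition is a version of \cite[Definition 9.2]{BL} for sets of terminals.

\begin{defn}[Passable Triples]
Let $\mathcal S=(S_1,\dots,S_T)$ be a search on $H$, and let $I,O\subseteq V(H)$. An \emph{evasion} is a sequence of vertices $w_a,\dots,w_b$, where $1\le a\le b\le T$, such that consecutive terms are equal or adjacent, $w_i\notin S_i$ for all $i$, and either $a=1$ or $w_a\in O$. We say that $\mathcal S$ \emph{leads from $I$ to $O$} if no evasion visits $I$ or lasts until turn $T$.

A triple $(G,I,O)$ with $I,O\subseteq V(G)$ is \emph{passable} if, for every $\ell$, some $\ell$-long subdivision of $G$ has an $(s+2)$-search leading from $I$ to $O$.
\end{defn}

Informally, new intruders may enter through $O$ at any time, and none may reach $I$. Shrinking $I$ or $O$ preserves passability. So does exchanging $I$ with $O$, as one sees by reversing the search. If $(G,I,O)$ is passable, then $\ins_t(G)\le s+2$.

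\subsection{Amalgamation}

\begin{lemma}\label{lem:series}
Let $G_1$, $G_2$ be edge-disjoint graphs with $V(G_1)\cap V(G_2)=M$. If $(G_1,I,M)$ and $(G_2,M,O)$ are passable, then so is $(G_1\cup G_2,I,O)$.
\end{lemma}
\begin{proof}
Take suitable searches $\mathcal S_1$, $\mathcal S_2$ on subdivisions $H_1$, $H_2$, and consider an evasion for $\mathcal S_1\cat\mathcal S_2$. During $\mathcal S_1$, each maximal stretch of it in $H_1$ begins on the first turn or in $M$. Such a stretch is an evasion for $\mathcal S_1$, so it avoids $I$ and ends before $\mathcal S_1$ does. Hence, during $\mathcal S_2$, the evasion begins either in $H_2$ on the first turn or in $O$. While in $H_2$, it is an evasion for $\mathcal S_2$. So it never visits $M$, never leaves $H_2$, avoids $I$, and does not last until the end.
\end{proof}

\begin{lemma}\label{lem:edge}
Let $(G,I,O)$ be passable, with $|I|,|O|\le s$.
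\begin{enumerate}[label=\textup{(\alph*)}]
\item If $u,v\in I\cup O$ are distinct and nonadjacent, then $(G+uv,I,O)$ is passable.
\item If $u$, $v$ are two new vertices, then $(G+uv,I+u,O+v)$ is passable.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) we may assume $u\in I$, by symmetry. Let $\mathcal S$ lead from $I$ to $O$ on an $\ell$-long subdivision $H$ of $G$. Subdivide $uv$ into a path $P=p_0\dots p_L$ with $p_0=u$ and $L\ge\max\{\ell,|\mathcal S|\}+2$. Let $\mathcal P(Z)$ be the search whose $j$th set is $Z\cup\{p_{j-1},p_j\}$, for $1\le j\le L$. Consider an evasion for $\mathcal P(I)\cat\mathcal S\cat\mathcal P(O)$.

By induction on $j$, on turn $j$ of $\mathcal P(I)$ it is outside $I\cup\{p_0,\dots,p_j\}$. So it is not on $P$ when this phase ends.

During $\mathcal S$, a stretch in $H$ that begins on the first turn or in $O$ avoids $I$ and ends before $\mathcal S$ does. The evasion can therefore reach the interior of $P$ only from $v$, and only if $v\notin I$. It has no time to cross $P$. So it can return to $H$ only in case (a) and only through $v$, which then lies in $O$. Hence it avoids $I+u$, and if it is present when $\mathcal S$ ends, it is in $\{p_2,\dots,p_L\}\setminus V(H)$.

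During $\mathcal P(O)$ it cannot enter $H$, since $O$ is always inspected. On turn $j$ of this phase it is confined to $\{p_{j+1},\dots,p_L\}$, which is empty for $j=L$.
\end{proof}

On the edgeless graph with vertex set $I\cup O$, the two-turn search $(I,O)$ leads from $I$ to $O$. By Lemma~\ref{lem:edge}(a), every triple $(G,I,O)$ with $V(G)=I\cup O$ and $|I|,|O|\le s$ is thus passable. We call such a triple a \emph{brick}.

\begin{prop}\label{prop:upper}
We have $\ins_t(K_{3s})\le s+2$, $\ins_t(K_{2s,2s})\le s+2$, and $\ins_t(K_{m,n})\le\lfloor m/2\rfloor+3$.
\end{prop}
\begin{proof}
Let $A,B,C,D$ be disjoint sets of size $s$. For $K_{3s}$, join a brick from $A$ to $B$ and a brick from $B$ to $C$ by Lemma~\ref{lem:series}, and add all edges between $A$ and $C$ by Lemma~\ref{lem:edge}(a). For $K_{2s,2s}$, with parts $A\cup C$ and $B\cup D$, join bricks from $A$ to $B$, from $B$ to $C$, and from $C$ to $D$, and add all edges between $A$ and $D$.

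For $K_{m,n}$, let $s=\lfloor m/2\rfloor+1$, and split the part of size $m$ into $I$ and $O$ with $|I|=s-1$ and $|O|\le s$. We show by induction on $n$ that $(K_{m,n},I,O)$ is passable; for $n=0$ it is a brick. Given a new vertex $v$, put an edgeless brick from $I+v$ to $I$ in front of $(K_{m,n-1},I,O)$. Add the edges at $v$ by Lemma~\ref{lem:edge}(a), and shrink $I+v$ to $I$.
\end{proof}

\begin{prop}\label{prop:minor}
For every $s\ge2$, some graph $G$ with a $K_{3s+1}$ minor has $\ins_t(G)\le s+2$.
\end{prop}
\begin{proof}
Take $3s+1$ labels: three disjoint sets $A,B,C$ of size $s$ and one more label $z$. Fix distinct $a_1,a_2\in A$, $b_1,b_2\in B$, and $c_1,c_2\in C$, and define:
\[
\begin{array}{c|c|c|c}
j&I_j&O_j&x_j\\\hline
1&A-a_1&A-a_1+z&a_1\\
2&A-a_2+z&A-a_2+z&a_2\\
3&A&B&z\\
4&B-b_1+z&B-b_1+z&b_1\\
5&B-b_2+z&B-b_2+z&b_2\\
6&B&C&z\\
7&C-c_1+z&C-c_1+z&c_1\\
8&C-c_2+z&C-c_2&c_2
\end{array}
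\]
Each vertex of $G$ will be a copy of a label, and the newest copy of a label is called \emph{current}. Start with one copy of each label in $A$. In step $j$, do the following:
\begin{itemize}
\item create a copy of each label in $O_j\setminus I_j$;
\item add all missing edges between the current copies of the labels in $I_j\cup O_j$;
\item create a new copy of $x_j$ and join it to the previous one.
\end{itemize}
Since $|I_j|,|O_j|\le s$, step $j$ contributes a brick together with a disjoint edge. By Lemma~\ref{lem:edge}(b), this piece is passable from the copies of $I_j+x_j$ that are current before the step to the copies of $O_j+x_j$ that are current after it. We have $I_1+x_1=A$, $O_j+x_j=I_{j+1}+x_{j+1}$, and $O_8+x_8=C$. By Lemma~\ref{lem:series}, the union of the pieces is passable from the first copies of $A$ to the last copies of $C$. Add all edges between these two sets by Lemma~\ref{lem:edge}(a), and call the result $G$.

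The copies of each label form a path, and any two of these paths are joined by an edge. Contracting the paths gives $K_{3s+1}$.
\end{proof}

\subsection{Searching graphs of bounded width}

A \emph{leg} is a subdivided edge with a chosen end, its \emph{root}. The next lemma is essentially \cite[Lemma 9.5]{BL}.

\begin{lemma}\label{lem:legs}
Let $|U|\le s$ and $R\ge1$, and suppose we are given $a$ legs rooted in $U$, each of length greater than $2^aR$. There is an $(s+2)$-search of length $1+(2^a-1)R$ that inspects $U$ on every turn and has the following property. If an intruder evades it and next visits the root of one of these legs within $R$ turns of its end, then he does not arrive along that leg.
\end{lemma}
\begin{proof}
Inspect $U$ once. Then keep inspecting $U$ while sweeping the legs outward, as in the search $\mathcal P(U)$ above, to depths $2^{a-1}R,\dots,2R,R$ in turn. A sweep to depth $L$ takes $L$ turns and clears the first $L+1$ vertices of the leg. As long as the root is not visited, the cleared part loses at most one vertex per turn. The later sweeps take $L-R$ turns, so the first $R+1$ vertices are clear at the end.
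\end{proof}

\begin{lemma}\label{lem:glue}
Let $G$ be the union of edge-disjoint graphs $G_1,\dots,G_q$. Let $Z$, $M$ be disjoint vertex sets such that every $G_i$ contains $M$ and distinct $G_i$ meet only in $Z\cup M$. Put $Z_i=V(G_i)\cap(Z\cup M)$, and suppose that $Z$ and all $Z_i$ have size at most $s$. If every $(G_i,Z_i,\0)$ is passable, then so is $(G,Z,\0)$.
\end{lemma}
\begin{proof}
We choose $\ell$-long subdivisions $H_i$ of $G_i$, with searches $\mathcal S_i$ leading from $Z_i$ to $\0$, and use the search
\[
\mathcal A_q\cat\cdots\cat\mathcal A_1\cat\mathcal B_1\cat\mathcal S_1\cat\cdots\cat\mathcal B_q\cat\mathcal S_q.
\]
The searches $\mathcal A_j$ and $\mathcal B_i$ come from Lemma~\ref{lem:legs}, as follows.
\begin{itemize}
\item For $\mathcal B_i$, take $U=Z_i$, the legs of $H_{i+1},\dots,H_q$ rooted in $M$, and $R=|\mathcal S_i|$.
\item For $\mathcal A_j$, take $U=Z$, the legs of $H_j$ rooted in $Z$, and $R=1+\sum_{i<j}(|\mathcal A_i|+|\mathcal B_i|+|\mathcal S_i|)$.
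\end{itemize}
The lengths required of the legs in $H_j$ depend only on $G_1,\dots,G_q$, $Z$, $M$, and $|\mathcal S_1|,\dots,|\mathcal S_{j-1}|$. So the pairs $(H_j,\mathcal S_j)$ can be chosen in order of increasing $j$.

An evasion avoids $Z$ during the searches $\mathcal A_j$. Suppose it visits $Z\cup M$ after they end, and let the first such visit be to $v$, during $\mathcal B_i$ or $\mathcal S_i$. It arrives along an edge of some $H_j$, and it has been in $H_j$ since $\mathcal B_1$ began. If $j<i$, it would not have survived $\mathcal S_j$. If $j=i$, then $v\in Z_i$, and this set is inspected throughout $\mathcal B_i$ and cannot be visited during $\mathcal S_i$. If $j>i$, then $v\in Z$ is ruled out by $\mathcal A_j$, and $v\in M$ by $\mathcal B_i$.

So there is no such visit. The evasion stays in a single $H_j$ and does not survive $\mathcal S_j$.
\end{proof}

\begin{theo}\label{theo:width}
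If $s\ge2$ and $\min\{\bw(G),\tw(G)\}\le s$, then $\ins_t(G)\le s+2$.
\end{theo}
\begin{proof}
We may assume that $G$ is connected and has at least two edges. A single edge $uv$ gives a brick $(uv,\{u,v\},\0)$, since $s\ge2$.

Suppose $\bw(G)\le s$. Root a branch decomposition of width at most $s$ at the midpoint of one of its edges. For the set $F$ of leaves below any node, we show by induction that $((V(F),F),\partial F,\0)$ is passable. If the children of the node give $F=F_1\sqcup F_2$, apply Lemma~\ref{lem:glue} with $Z=\partial F$ and $M=\partial F_1\setminus Z=\partial F_2\setminus Z$; here $Z_i=\partial F_i$. At the root, $F=E(G)$.

Suppose $\tw(G)\le s$. Order $V(G)$ by a perfect elimination ordering of a chordal supergraph with clique number at most $s+1$. Let $C_v$ be the component containing $v$ of the subgraph of $G$ induced by $v$ and the earlier vertices, and let $N_v$ be the set of neighbors of $C_v$ outside it. All vertices of $N_v$ are later neighbors of $v$ in the chordal supergraph, so $|N_v|\le s$. Let $G_v$ be the graph formed by the edges meeting $C_v$. It is the edge-disjoint union of the single edges from $v$ to $N_v$ and the graphs $G_u$, where $C_u$ ranges over the components of $C_v-v$. By induction and Lemma~\ref{lem:glue} with $Z=N_v$ and $M=\{v\}$, every $(G_v,N_v,\0)$ is passable. For the last vertex, $G_v=G$.
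\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{theo:main} and \ref{theo:top}]
The inequalities of Theorem~\ref{theo:main} are Theorem~\ref{theo:bw}. They also hold under the assumption $\ins_t(G)\le k$, since $G$ is a minor of each of its subdivisions. A graph with a cycle has $\ins_t\ge3$, so the lower bound in Theorem~\ref{theo:top} follows. Such a graph has $\bw,\tw\ge2$, so Theorem~\ref{theo:width} gives the upper bound.

Let $k\ge4$, and take $G$ from Proposition~\ref{prop:minor} with $s=k-2$. Then $\tw(G)\ge3k-6$, and Theorem~\ref{theo:RS}(b) gives $\bw(G)\ge2k-3$. By the bounds just proved, these are equalities and $\ins_t(G)=k$. A suitable subdivision of $G$ shows that Theorem~\ref{theo:main} is sharp for this $k$. For $k=3$, use a subdivision of $K_4$ with inspection number $3$, which has $\bw=\tw=3$. Finally, take $G'$ from Proposition~\ref{prop:diamond} with $w=k-2$. The upper bound forces $\ins_t(G')=k$ and $\bw(G')=\tw(G')=k-2$.
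\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:clique}]
The upper bound follows from Proposition~\ref{prop:upper}, and the lower bound is known for $n=3$. If $n\ge4$, let $s=\lceil n/3\rceil-1$. Then $K_n$ contains $K_{3s+1}$, and $\ins_t(K_{3s+1})\ge s+3$ by \cite[Theorem 7.2]{BL} for $s=1$ and by Proposition~\ref{prop:clique} for $s\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:bip}]
The upper bounds are in Proposition~\ref{prop:upper}. For all $s\ge1$ we have $\ins_t(K_{2s+1,2s+1})\ge s+3$: for $s=1$ this graph contains a subdivision of $K_4$, and for $s\ge2$ it contains a graph from Proposition~\ref{prop:bip}. This settles odd $m$. For even $m$, it gives $\ins_t(K_{m,n})\ge\ins_t(K_{m-1,m-1})\ge m/2+2$. For even $m$ with $6\le m<n$, Proposition~\ref{prop:bip} raises this to $m/2+3$.
\end{proof}

\section{Further investigations}\label{sec:further}

One family remains from the question of Bernshteyn and Lee about complete and complete bipartite graphs. The proof of Proposition~\ref{prop:bip} needs both parts to have at least $s+3$ vertices, which fails for $K_{4,n}$ with $s=2$.

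\begin{prob}
For which $n\ge5$ is $\ins_t(K_{4,n})=5$?
\end{prob}

Theorem~\ref{theo:top} is as much as branchwidth or treewidth alone can say about the extreme values of $\ins_t$. An exact classification would have to be phrased in terms of subgraphs rather than minors: for $k\ge4$, some graph with $\ins_t=k$ has a $K_{3k-5}$ minor, although $\ins_t(K_{3k-5})=k+1$.

\begin{prob}
For $k\ge4$, describe the graphs with $\ins_t\le k$ by forbidden subgraphs or by a recursive construction.
\end{prob}

\begin{thebibliography}{99}

\bibitem{AFGP} T.\,V. Abramovskaya, F.\,V. Fomin, P.\,A. Golovach, and M. Pilipczuk, \emph{How to hunt an invisible rabbit on a graph}, European J. Combin. \textbf{52} (2016), 12--26.

\bibitem{ASS} J. Althoetmar, J. Schade, and T. Sch\"urenberg, \emph{Complexity of firefighting on graphs}, preprint (2025).

\bibitem{BL} A. Bernshteyn and E. Lee, \emph{Searching for an intruder on graphs and their subdivisions}, Electron. J. Combin. \textbf{29}(3) (2022), P3.9; arXiv:2104.01739.

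\bibitem{BCHO} H. Buffi\`ere, R. Campbell, K. Hendrey, and S. Oum, \emph{Blind cop-width and balanced minors of graphs}, preprint (2025).

\bibitem{Chen} R. Chen, \emph{Treewidth and separation number: an optimal linear bound}, arXiv:2611.20777 (2026).

\bibitem{DN} Z. Dvo\v{r}\'ak and S. Norin, \emph{Treewidth of graphs with balanced separations}, J. Combin. Theory Ser. B \textbf{137} (2019), 137--144.

\bibitem{HMM} H. Houdrouge, B. Miraftab, and P. Morin, \emph{Separation number and treewidth, revisited}, arXiv:2503.17112 (2025).

\bibitem{IK} A. Iamphongsai and T. Kittipassorn, \emph{An isoperimetric inequality and pursuit-evasion games on triangular grid graphs}, arXiv:2312.12110 (2023).

\bibitem{RS} N. Robertson and P.\,D. Seymour, \emph{Graph minors. X. Obstructions to tree-decomposition}, J. Combin. Theory Ser. B \textbf{52} (1991), 153--190.

\bibitem{SS} T. Sch\"urenberg and M.\,J. Stahlberg, \emph{Blindfolded pursuit with delays of your choice}, arXiv:2608.27347 (2026).

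\end{thebibliography}

\end{document}
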